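\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Bun}{\mathrm{Bun}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
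\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\calclayout

\title[Cohomology of universal character varieties via Leray--Hirsch]
{Cohomology of universal character varieties\\ via Leray--Hirsch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee, Jackson, Larsen, Payne, and Zhong computed the rational cohomology of the universal $\PGL_n$-character variety over $\M_g$ in a range of degrees, by showing that its Leray--Serre spectral sequence degenerates. Their proof uses the relative nonabelian Hodge correspondence and mixed Hodge modules on stacks. We give a short topological proof of both results. The known generators of the cohomology of a fiber extend to the total space once twisted coefficients are allowed, so a Leray--Hirsch argument applies. The same proof covers $\GL_n$ and $\SL_n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
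\tableofcontents

\section{Introduction}

The stable rational cohomology of the moduli space of curves $\M_g$ is known by work of Madsen and Weiss \cite{MW}, and its stable cohomology with symplectic coefficients by work of Looijenga \cite{Loo}. Banerjee, Jackson, Larsen, Payne, and Zhong \cite{BJLPZ} recently treated universal character varieties, which parametrize a curve together with a local system. Their main theorem expresses the cohomology of these spaces through the cohomology of $\M_g$ with symplectic coefficients. We give a simpler proof of that theorem, and of the degeneration theorem behind it.

Throughout, $g,n\geq 2$ and $d\in(\ZZ/n\ZZ)^*$, and cohomology is rational unless other coefficients are shown. Let
\[
\pi\colon \M_B^{\PGL}(\C_g,n,d)\longrightarrow \M_g
\]
be the bundle whose fiber over $[C]$ parametrizes $\PGL_n$-local systems of degree $d$ on $C$. Definitions are recalled in \S\ref{sec:Betti}.

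We keep the notation of \cite{BJLPZ}. Write $S_g$ for a closed oriented surface of genus $g$, and $V_g$ for the local system $H^1(S_g)$ on $\M_g$, placed in degree $1$. Set
\[
V_\circ:=\QQ\oplus\QQ[-2],\qquad
\tW_n:=\bigoplus_{j=2}^n\QQ[2-2j],\qquad
W_n:=\QQ\oplus\tW_n,
\]
and $R_{g,n}:=2(g-1)(n-1)+2$. Cohomology with graded coefficients is graded by total degree.

\begin{theorem}[{\cite[Theorem~1.1]{BJLPZ}}]\label{thm:main}
In degrees at most $R_{g,n}$, there is an isomorphism of graded vector spaces
\[
H^*\big(\M_B^{\PGL}(\C_g,n,d)\big)\cong
H^*\big(\M_g;{\textstyle\bigwedge^\bullet}(V_g\otimes\tW_n)\big)\otimes\Sym^\bullet(V_\circ\otimes\tW_n).
\]
\end{theorem}

The main step is the following statement, which has no restriction on the degree.

\begin{theorem}[{\cite[Theorems~1.2 and~3.1]{BJLPZ}}]\label{thm:E2}
The complex $R\pi_*\QQ$ is isomorphic to $\bigoplus_q R^q\pi_*\QQ[-q]$. In particular, the Leray--Serre spectral sequence of $\pi$ degenerates at $E_2$.
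\end{theorem}

\noindent The proof in \cite{BJLPZ} replaces $\pi$ by the universal moduli space of Higgs bundles, using Simpson's relative nonabelian Hodge correspondence. It then combines purity of the fibers with Saito's mixed Hodge modules, extended to stacks by Tubach. Two variants, through classical Hodge theory and through $\ell$-adic weights, are mentioned in \cite[Remark~3.3]{BJLPZ}. After degeneration is proved, the known generators and relations for the cohomology of a fiber are used to identify the $E_2$-page.

We observe that those generators already force degeneration. They are K\"unneth components of Chern classes that are defined on the universal curve over the whole family. The ordinary Leray--Hirsch theorem does not apply, because monodromy moves the odd generators. But integration along the universal curve extends them to classes with coefficients in $V_g^\vee$, and cup products then extend all monomials. Since tensor powers of $V_g$ are semisimple, these monomials suffice to split $R\pi_*\QQ$.

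The argument applies equally to the universal $\SL_n$- and $\GL_n$-character varieties over $\M_{g,1}$.

\begin{theorem}[{\cite[Theorem~1.5]{BJLPZ}}]\label{thm:SLGL}
In degrees at most $R_{g,n}$, there are isomorphisms of graded vector spaces
\begin{align*}
H^*\big(M_B^{\SL}(\C_{g,1},n,d)\big)&\cong
H^*\big(\M_{g,1};{\textstyle\bigwedge^\bullet}(V_g\otimes\tW_n)\big)\otimes\Sym^\bullet(V_\circ\otimes\tW_n),\\
H^*\big(M_B^{\GL}(\C_{g,1},n,d)\big)&\cong
H^*\big(\M_{g,1};{\textstyle\bigwedge^\bullet}(V_g\otimes W_n)\big)\otimes\Sym^\bullet(V_\circ\otimes\tW_n).
\end{align*}
\end{theorem}

The stability statements \cite[Corollaries~1.3 and~1.6]{BJLPZ} follow from these formulas as in that paper. We do not revisit its results on the stable ring structure or on intersection cohomology.

\begin{remark}
We use no result proved in \cite{BJLPZ}. Beyond standard topology, our input is Theorem~\ref{thm:fiber}, which collects published results about a single surface. The original proofs of Theorems~\ref{thm:main} and~\ref{thm:SLGL} use the same results, in addition to the machinery listed above. The original proof of Theorem~\ref{thm:E2}, taken alone, does not use Markman's generation theorem, while ours does. Markman works with Higgs bundles, so nonabelian Hodge theory on one fixed curve remains part of the background.
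\end{remark}

\begin{remark}
The individual tools are not new. Lemma~\ref{lem:LH} is a form of Deligne's splitting criterion \cite[Proposition~1.2]{Del}, and Lemma~\ref{lem:curve} is Morita's Euler class argument for surface bundles \cite{Mor}. The classes in Proposition~\ref{prop:kunneth} are twisted Miller--Morita--Mumford classes, introduced by Kawazumi \cite{Kaw} and developed in \cite{KRW,RW23}. The closest degeneration arguments we know outside \cite{BJLPZ} concern the universal Picard variety \cite{ERW} and surfaces mapping to an Eilenberg--MacLane space \cite[Appendix~B]{RW18}. That the tautological generators determine the monodromy on the cohomology of a fiber is explained in \cite[\S4.1]{BJLPZ} and \cite[\S1]{Lar}. What we add is that they also split the derived direct image.
\end{remark}

\section{Universal character varieties}\label{sec:Betti}

In this section we recall the three families, their tautological classes, and the known cohomology of their fibers.

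\medskip

The obstruction to lifting a homomorphism $\pi_1(S_g)\to\PGL_n(\CC)$ to $\SL_n(\CC)$ lies in $\ZZ/n\ZZ$. Let $F^{\PGL}$ be the quotient stack, under conjugation, of the variety of homomorphisms with obstruction $d$. For $G=\SL$ or $\GL$, let $F^G$ be the variety of conjugacy classes of homomorphisms $\pi_1(S_g\smallsetminus\mathrm{pt})\to G_n(\CC)$ that send a loop around the puncture to the scalar $e^{2\pi i d/n}$. These are connected orbifolds with finite-dimensional cohomology. The universal character varieties are
\[
\M_B^{\PGL}(\C_g,n,d):=\mc T_g\times_{\Mod_g}F^{\PGL},\qquad
M_B^{G}(\C_{g,1},n,d):=\mc T_{g,1}\times_{\Mod_{g,1}}F^{G},
\]
where $\mc T_g$ and $\mc T_{g,1}$ are the Teichm\"uller spaces. Quotients, sheaves, and cohomology are understood in the orbifold sense.

Write $\pi\colon E\to\M$ for any one of these bundles and $F$ for its fiber. The base $\M$ is $\M_g$ or $\M_{g,1}$, and we let $\Gamma$ be the corresponding mapping class group. Local systems on $\M$ are the same as $\Gamma$-modules, and $R^q\pi_*\QQ$ is the module $H^q(F)$. Let $p\colon\C\to\M$ be the universal closed curve, and put $\C_E:=\C\times_\M E$. The fiber of $\C_E$ over a point of $\M$ is $S_g\times F$.

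\begin{definition}\label{def:kunneth}
For $c\in H^m(\C_E)$ and $i\in\{0,1,2\}$, define
\[
f_{c,i}\colon H^i(S_g)\longrightarrow H^{m+i-2}(F),\qquad
x\longmapsto\int_{S_g}c|_{S_g\times F}\cup x.
\]
The classes in the images of these maps are the \emph{K\"unneth components} of $c$.
\end{definition}

In the $\PGL$ case, a point of $\C_E$ is a triple $(C,P,x)$ consisting of a curve, a flat principal $\PGL_n$-bundle on it, and a point $x\in C$. The fibers $P_x$ form the tautological principal bundle $\mc P$ on $\C_E$. Since $H^*(B\PGL_n)=H^*(B\SL_n)=\QQ[c_2,\dots,c_n]$, it has characteristic classes
\[
c_j\in H^{2j}(\C_E),\qquad 2\leq j\leq n.
\]
We pull these back to the other two families by projectivization.

In the $\GL$ case there is one more class. The determinant gives a map from $F^{\GL}$ to the torus $J:=\Hom(\pi_1(S_g),\CC^*)$. The resulting flat line bundles, trivialized at the marked point, form a line bundle on $\C_E$, and we let $c_1$ be its first Chern class. The map $f_{c_1,1}$ is the standard isomorphism $H^1(S_g)\cong H^1(J)$ followed by pullback to $F^{\GL}$.

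Placing the source of $f_{c_j,i}$ in degree $2j+i-2$ and summing over $i$ and $2\leq j\leq n$, we obtain a graded map $(V_g\oplus V_\circ)\otimes\tW_n\to H^*(F^{\PGL})$. It induces a homomorphism of graded-commutative algebras
\[
\varphi\colon A_n:={\textstyle\bigwedge^\bullet}(V_g\otimes\tW_n)\otimes\Sym^\bullet(V_\circ\otimes\tW_n)\longrightarrow H^*(F^{\PGL}).
\]
Finally, let $\rho_{g,n}:=2n^2(1-1/p_n)(g-1)$, where $p_n$ is the least prime dividing $n$. Then $\rho_{g,n}\geq n^2(g-1)\geq R_{g,n}$.

\begin{theorem}\label{thm:fiber}
The following hold for the fixed surface $S_g$.
\begin{enumerate}
\item[(a)] \textup{(Markman \cite[Theorem~7]{Mar}, with \cite[\S1 and (5.1)]{HT})} The map $\varphi$ is surjective.
\item[(b)] \textup{(Hausel--Rodriguez-Villegas \cite[Lemma~4.1.12]{HRV})} The map $\varphi$ is injective in degrees at most $R_{g,n}$.
\item[(c)] \textup{(Hausel--Thaddeus \cite[\S1]{HT})} Determinant and projectivization induce an isomorphism $H^*(J)\otimes H^*(F^{\PGL})\cong H^*(F^{\GL})$.
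\item[(d)] \textup{(Hausel--Pauly \cite[Theorem~1.4]{HP})} Projectivization induces an isomorphism $H^q(F^{\PGL})\cong H^q(F^{\SL})$ for $q\leq\rho_{g,n}$.
\end{enumerate}
\end{theorem}

\noindent Parts (a) and (d) were proved for Higgs bundles and are stated here on the diffeomorphic character varieties. Hausel and Pauly phrase (d) as the triviality of the action of the finite group $H^1(S_g;\ZZ/n\ZZ)$, whose quotient gives $F^{\PGL}$. Theorem~\ref{thm:E2} uses only (a), and Theorem~\ref{thm:main} uses only (a) and (b). For completeness, the appendix checks (b) directly, including the boundary degree $R_{g,n}$.

\section{Degeneration of the Leray--Serre spectral sequence}\label{sec:degeneration}

In this section we prove Theorem~\ref{thm:E2} and its analogues for $\GL$ and $\SL$. All three come from the following criterion. It holds for any fiber bundle $\pi\colon E\to\M$ whose fiber $F$ is a connected orbifold with finite-dimensional cohomology.

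\begin{theorem}\label{thm:criterion}
Let $0\leq N\leq\infty$. Suppose that the algebra $H^*(F)$ is generated, in degrees at most $N$, by the K\"unneth components of finitely many homogeneous classes on $\C_E$. Then
\begin{equation}\label{eq:split}
\tau_{\leq N}R\pi_*\QQ\cong\bigoplus_{q\leq N}R^q\pi_*\QQ[-q].
\end{equation}
Moreover, all differentials leaving the rows $q\leq N$ of the Leray--Serre spectral sequence vanish, and
\begin{equation}\label{eq:sum}
H^k(E)\cong\bigoplus_{a+q=k}H^a\big(\M;H^q(F)\big)\qquad\text{for }k\leq N.
\end{equation}
\end{theorem}

\subsection{Leray--Hirsch with twisted coefficients}

Let $L$ be a finite-dimensional $\Gamma$-module. A class $u\in H^q(E;\pi^*L^\vee)$ restricts on the fiber to a $\Gamma$-invariant element of $H^q(F)\otimes L^\vee$, that is, to an equivariant map $L\to H^q(F)$.

\begin{definition}
A linear map $L\to H^q(F)$ \emph{extends} if it is the restriction of such a class $u$. A map of graded modules $L\to H^*(F)$ extends if it does so in each degree.
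\end{definition}

\begin{lemma}\label{lem:formal}
Suppose that $f\colon L\to H^q(F)$ and $f'\colon L'\to H^{q'}(F)$ extend. Then so do
\begin{enumerate}
\item[(i)] $f\circ h$, for every equivariant map $h\colon L''\to L$;
\item[(ii)] the sum $L\oplus L'\to H^q(F)$, if $q=q'$;
\item[(iii)] the cup product $L\otimes L'\to H^{q+q'}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ and $u'$ restrict to $f$ and $f'$, take $(h^\vee)_*u$, $(u,u')$, and $u\cup u'$, respectively.
\end{proof}

\begin{lemma}\label{lem:LH}
If the identity of $H^q(F)$ extends for every $q\leq N$, then the conclusions of Theorem~\ref{thm:criterion} hold.
\end{lemma}

\begin{proof}
By adjunction, $H^q(E;\pi^*L^\vee)=\Hom(L[-q],R\pi_*\QQ)$ in the derived category of sheaves on $\M$. The morphism attached to $u$ induces, on the $q$th cohomology sheaf, the restriction of $u$ to the fiber. The hypothesis therefore gives a morphism
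\[
\bigoplus_{q\leq N}R^q\pi_*\QQ[-q]\longrightarrow R\pi_*\QQ
\]
that is the identity on cohomology sheaves in degrees at most $N$. This proves \eqref{eq:split}, and taking hypercohomology gives \eqref{eq:sum}. The morphism also maps the spectral sequence of its source, whose differentials are zero, isomorphically onto the rows $q\leq N$ of the $E_2$-page. So the differentials leaving those rows vanish.
\end{proof}

\subsection{K\"unneth components extend}

We first treat the universal curve itself. Let $p_!$ denote integration along its fibers, and let $\psi:=c_1(\omega_p)$, so that $p_!\psi=2g-2\neq0$.

\begin{lemma}\label{lem:curve}
For $i=0,1,2$, there is a class $\mu_i\in H^i\big(\C;p^*H^i(S_g)^\vee\big)$ that restricts on $S_g$ to the identity of $H^i(S_g)$.
\end{lemma}

\begin{proof}
Take $\mu_0=1$ and $\mu_2=\psi/(2g-2)$. For $i=1$, the spectral sequence of $p$ with coefficients in $V:=H^1(S_g)^\vee$ gives an exact sequence
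\[
H^1(\C;p^*V)\longrightarrow\big(H^1(S_g)\otimes V\big)^\Gamma\longrightarrow H^2(\M;V)\xrightarrow{\ p^*\ }H^2(\C;p^*V).
\]
The last map is injective, because $p_!(\psi\cup p^*y)=(2g-2)y$. Hence the first map is surjective.
\end{proof}

\begin{prop}\label{prop:kunneth}
For every $c\in H^m(\C_E)$ and $i\in\{0,1,2\}$, the map $f_{c,i}$ extends. In particular, it is $\Gamma$-equivariant.
\end{prop}

\begin{proof}
Pull $\mu_i$ back to $\C_E$, multiply by $c$, and integrate along the surface bundle $p_E\colon\C_E\to E$. This gives
\[
(p_E)_!(c\cup\mu_i)\in H^{m+i-2}\big(E;\pi^*H^i(S_g)^\vee\big).
\]
Fiber integration commutes with restriction to $F$. So this class restricts to the map $x\mapsto\int_{S_g}c|_{S_g\times F}\cup x$, which is $f_{c,i}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:E2}}

We need one standard fact about representations.

\begin{lemma}\label{lem:semisimple}
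In a finite direct sum of tensor powers of $H^1(S_g)$, every $\Gamma$-submodule has a $\Gamma$-invariant complement.
\end{lemma}

\begin{proof}
In an integral symplectic basis of $H^1(S_g)$, the image of $\Gamma$ is $\Sp_{2g}(\ZZ)$ \cite[Theorem~6.4]{FM}, which is closed under transposition. Declare the tensor products of basis vectors to be orthonormal. For this positive definite form, the adjoint of the action of a matrix is the action of its transpose. Thus the orthogonal complement of a submodule is a submodule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $U\to H^*(F)$ be the sum of those maps $f_{c,i}$, with $c$ among the given classes, that land in positive degree. Grade $U$ so that this map preserves degrees. Let $T:=\bigoplus_{r\geq0}U^{\otimes r}$ be the tensor algebra. Each graded piece $T^q$ is a finite direct sum of tensor powers of $H^1(S_g)$, the zeroth power included.

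Multiplication gives maps $m_q\colon T^q\to H^q(F)$. The map $m_0$ extends by the class $1\in H^0(E)$, and the others extend by Proposition~\ref{prop:kunneth} and Lemma~\ref{lem:formal}(ii),(iii). For $q\leq N$, the map $m_q$ is surjective by hypothesis, so it has an equivariant section $s_q$ by Lemma~\ref{lem:semisimple}. By Lemma~\ref{lem:formal}(i), the identity $m_q\circ s_q$ of $H^q(F)$ extends. Now apply Lemma~\ref{lem:LH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E2}]
By Theorem~\ref{thm:fiber}(a), the criterion applies to $c_2,\dots,c_n$ with $N=\infty$.
\end{proof}

\subsection{The case of \texorpdfstring{$\GL$}{GL} and \texorpdfstring{$\SL$}{SL}}

The criterion also recovers \cite[Corollaries~3.4 and~3.5]{BJLPZ}.

\begin{prop}\label{prop:SLGL}
The conclusions of Theorem~\ref{thm:criterion} hold for $M_B^{\GL}(\C_{g,1},n,d)$ with $N=\infty$, and for $M_B^{\SL}(\C_{g,1},n,d)$ with $N=\rho_{g,n}$.
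\end{prop}

\begin{proof}
For $\GL$, use $c_1,c_2,\dots,c_n$. Their K\"unneth components generate by Theorem~\ref{thm:fiber}(a),(c), since $H^*(J)$ is generated by $H^1(J)$. For $\SL$, use $c_2,\dots,c_n$ and Theorem~\ref{thm:fiber}(a),(d).
\end{proof}

\section{Computations of the rational cohomology}

It remains to substitute the cohomology of the fibers into \eqref{eq:sum}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\varphi\colon A_n\to H^*(F^{\PGL})$ is equivariant by Proposition~\ref{prop:kunneth}. It is bijective in degrees at most $R_{g,n}$ by Theorem~\ref{thm:fiber}(a),(b). For $k\leq R_{g,n}$, equation \eqref{eq:sum} therefore reads
\[
H^k\big(\M_B^{\PGL}(\C_g,n,d)\big)\cong\bigoplus_{a+q=k}H^a(\M_g;A_n^q).
\]
The mapping class group acts trivially on the factor $\Sym^\bullet(V_\circ\otimes\tW_n)$ of $A_n$. Taking this factor outside the cohomology gives the stated formula.
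\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SLGL}]
Determinant and projectivization are equivariant, and $H^*(J)\cong\bigwedge^\bullet V_g$. So, in degrees at most $R_{g,n}$, Theorem~\ref{thm:fiber} gives isomorphisms of $\Mod_{g,1}$-modules
\[
H^*(F^{\SL})\cong A_n,\qquad
H^*(F^{\GL})\cong{\textstyle\bigwedge^\bullet}V_g\otimes A_n
\cong{\textstyle\bigwedge^\bullet}(V_g\otimes W_n)\otimes\Sym^\bullet(V_\circ\otimes\tW_n).
\]
Substitute these into \eqref{eq:sum}, which holds in this range by Proposition~\ref{prop:SLGL}.
\end{proof}

\appendix
\section{Independence of the generators through degree \texorpdfstring{$R_{g,n}$}{R(g,n)}}

Theorem~\ref{thm:fiber}(b) is quoted both here and in \cite{BJLPZ}, and a reader who accepts it can skip this appendix. Its top degree is delicate, because the generators can satisfy a relation of degree exactly $R_{g,n}$ on the moduli space of stable vector bundles. We derive the statement from the work of Atiyah and Bott, using a standard family of extensions.

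Fix a curve $C$ of genus $g$ and lift $d$ to an integer. Let $\Bun$ be the stack of vector bundles of rank $n$ and degree $d$ on $C$. We use three facts.
\begin{enumerate}
\item[(1)] The algebra $H^*(\Bun)$ is freely generated by the positive-degree K\"unneth components of the Chern classes of the universal bundle \cite[\S2]{AB}. For $j\geq2$, replacing these Chern classes by those of the projectivization is a triangular change of generators. Hence $A_n\subset H^*(\Bun)$.
\item[(2)] The Harder--Narasimhan stratum whose graded pieces $\E_i$ have ranks $n_i$ and degrees $d_i$ is smooth and connected, of codimension
\[
\sum_{i<j}\big(n_jd_i-n_id_j+n_in_j(g-1)\big).
\]
When there are two pieces, its normal space is $\Ext^1(\E_1,\E_2)$ \cite[\S7]{AB}.
\item[(3)] The diffeomorphism from $F^{\GL}$ to the moduli space of stable Higgs bundles matches the K\"unneth components of $c_2,\dots,c_n$ on the two sides \cite[(5.1)]{HT}.
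\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}(b)]
Put $r:=(g-1)(n-1)+1$, so that $R_{g,n}=2r$. Let $a\in\ker\varphi$ be homogeneous of degree at most $2r$. By (3), $a$ vanishes on every family of stable Higgs bundles. Taking the Higgs field to be zero, we see that $a$ vanishes on the stable locus of $\Bun$.

In (2), each integer $n_jd_i-n_id_j$ is positive, and $\sum_{i<j}n_in_j\geq n-1$. So every unstable stratum has codimension at least $r$. Equality requires two pieces, with
\[
n_1n_2=n-1,\qquad n_2d_1-n_1d_2=nd_1-n_1d=1.
\]
The last equation determines $n_1$ and $d_1$, so there is at most one such stratum $Z$. By the Gysin sequence, either $a=0$, or $Z$ exists and $a=\lambda[\overline Z]$ for some $\lambda\in\QQ$. It suffices to find a family of stable Higgs bundles on which $[\overline Z]$ is nonzero.

Choose stable bundles $\E_1,\E_2$ of these ranks and degrees, with a nonzero map $\theta\colon\E_1\to\E_2\otimes\omega_C$. Such a map exists for any choice when $(g,n)\neq(2,2)$, since $\chi(\E_1^\vee\otimes\E_2\otimes\omega_C)=r-2>0$. When $g=n=2$, take $\E_1=\E_2(x)$ for a point $x\in C$. Stability gives $\Hom(\E_1,\E_2)=0$, so $\dim\Ext^1(\E_1,\E_2)=r$ by Riemann--Roch.

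A pair $(\xi,t)\in\Ext^1(\E_1,\E_2)\oplus\CC$ defines an extension $0\to\E_2\to\E_\xi\to\E_1\to0$ with Higgs field
\[
\E_\xi\longrightarrow\E_1\xrightarrow{\ t\theta\ }\E_2\otimes\omega_C\longrightarrow\E_\xi\otimes\omega_C.
\]
Twisting $\E_2$ by $\mc O(1)$ assembles these into a family over the projective space $\PP^r$ of nonzero pairs $(\xi,t)$.

To check stability, set $\delta(\mc G):=n\deg\mc G-d\rk\mc G$, so that $\delta(\E_1)=1$ and $\delta(\E_2)=-1$. As $\E_1$ and $\E_2$ are stable, $\delta\leq0$ on proper subsheaves of $\E_1$, and $\delta\leq-1$ on nonzero subsheaves of $\E_2$. A subsheaf of $\E_\xi$ with $\delta>0$ must therefore meet $\E_2$ trivially and surject onto $\E_1$, so it splits the extension. Since $n$ and $d$ are coprime, it follows that $\E_\xi$ is stable for $\xi\neq0$. For $\xi=0$, the only such subsheaf is $\E_1$, and the Higgs field does not preserve it because $t\neq0$. Thus all members of the family are stable Higgs bundles.

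The map $\PP^r\to\Bun$ meets the unstable locus only at $[0:1]$. This point maps into $Z$, and the derivative there identifies the tangent space of $\PP^r$ with the normal space $\Ext^1(\E_1,\E_2)$. Hence $\int_{\PP^r}[\overline Z]=1$, and $\lambda=0$.
\end{proof}

\end{document}
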